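\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{que}[thm]{Question}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\numberwithin{thm}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\lm}{lm}
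\DeclareMathOperator{\ord}{ord}

\title{The order of mixing of noncommuting automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study mixing of higher order for noncommuting automorphisms of a
compact connected finite-dimensional abelian group. We show that in a
finitely generated group, pairwise mixing implies mixing of order $s$
unless some subgroup which is not virtually abelian has an irreducible
constituent of dimension at most $s^C$. The exponent $C$ depends only on
the dimension of the Zariski closure of the acting group. This extends
the finite-dimensional case of the Schmidt--Ward theorem, and it gives
actions of surface groups and of Kazhdan groups on tori which are mixing
of arbitrarily high order. We also prove that every integer $s\ge 2$ is
the exact order of mixing of a free group of automorphisms of $\T^{s^2}$.
The case $s=3$ answers a question of Bergelson and Gorodnik.
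\end{abstract}

\maketitle

\section{Introduction}

\subsection{Mixing sequences}
Throughout the paper, $X$ is a compact connected abelian group of finite
dimension $d$ with Haar probability measure $\nu$. We regard the
character group $\hat X$ as a subgroup of $\Q^d$, so that every
epimorphism $T$ of $X$ has a dual matrix $\hat T\in\GL(d,\Q)$.

A sequence $(T_{1,m},\ldots,T_{s,m})$, $m\ge 1$, of $s$-tuples of
epimorphisms is called {\it mixing} if for all measurable
$B_1,\ldots,B_s\subset X$,
$$
\nu\left(T_{1,m}^{-1}B_1\cap\cdots\cap T_{s,m}^{-1}B_s\right)\to
\nu(B_1)\cdots\nu(B_s)\quad\hbox{as $m\to\infty$.}
$$
It is {\it pairwise mixing} if the sequences $(T_{i,m},T_{j,m})$,
$i\ne j$, are mixing. A set $\{T_1,\ldots,T_s\}$ is said to have either
property if the sequence $(T_1^m,\ldots,T_s^m)$ has it. An infinite group
$\Gamma$ of automorphisms is {\it mixing of order $s$} if every sequence
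in $\Gamma^s$ with $T_{i,m}T_{j,m}^{-1}\to\infty$ for $i\ne j$ is mixing.
Mixing of order $2$ is called mixing, and for a mixing group we write
$\ord(\Gamma)$ for the supremum of such $s$.

For commuting maps, mixing is decided by pairs (see \cite{sch0,sw}, where
$X$ may have infinite dimension):

\begin{thm}[Schmidt; Schmidt, Ward]\label{th:sw}
A pairwise mixing set of commuting epimorphisms of $X$ is mixing. A
mixing group of automorphisms of $X$ which is isomorphic to $\Z^k$ is
mixing of all orders.
\end{thm}

The second statement has been extended to actions of $\Q^k$ \cite{mw} and
to commuting automorphisms of nilmanifolds \cite{gs,bv}. Both statements
fail without commutativity. V.~Bergelson and A.~Gorodnik \cite{bg} proved
that mixing of a set is decided by its subsets of cardinality at most
$d+1$, and that this number cannot be lowered. For groups, the
obstruction is due to S.~Bhattacharya \cite{bh} (see also
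\cite[Corollary~1.15]{bg}):

\begin{thm}[Bhattacharya]\label{th:bh}
A group of automorphisms of $X$ which is mixing of order $d+1$ is
virtually abelian.
\end{thm}

Our main result says that a failure of Theorem \ref{th:sw} at a given
order always comes from a representation of small dimension. By a
{\it constituent} of a group $\Lambda\subset\GL(d,\Q)$ we mean a
composition factor of the $\Lambda$-module $\C^d$. For
$\Gamma\subset\GL(d,\Q)$, let
$$
\mu(\Gamma)=\min\left\{\dim W:\
\begin{array}{l}
\hbox{$W$ is a constituent of a subgroup of $\Gamma$}\\
\hbox{which is not virtually abelian}
\end{array}\right\},
$$
and put $\mu(\Gamma)=\infty$ if $\Gamma$ is virtually abelian.

\begin{thm}\label{th:main}
For every $n\ge 0$, there exists $C=C(n)$ with the following property.
Let $q\ge 1$, $s\ge 2$, and let $\Gamma$ be a subgroup of
$\GL(d,\Z[1/q])$ whose Zariski closure has dimension at most $n$. If
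$$
\mu(\Gamma)>s^C,
$$
then every pairwise mixing sequence of $s$-tuples of epimorphisms of $X$
with dual matrices in $\Gamma$ is mixing.
\end{thm}

Every finitely generated subgroup of $\GL(d,\Q)$ lies in some
$\GL(d,\Z[1/q])$. Hence, the case $\mu(\Gamma)=\infty$ contains Theorem
\ref{th:sw} for finite-dimensional $X$.

\begin{rmk}{\rm
The exponent $C$ is explicit, and it does not depend on $d$ or $q$. It
has to depend on $n$ (see Example \ref{ex:lattice} below). The condition
on denominators cannot be dropped (see Example \ref{ex:rationals}), and
it is not enough that the constituents of $\Gamma$ itself be large (see
Example \ref{ex:diagonal}).}
\end{rmk}

\subsection{The order of mixing of a group}\label{sub:groups}
From now on, we identify a group of automorphisms with the group of its
dual matrices. Nonabelian free mixing groups of automorphisms of $\T^d$
were constructed in \cite{bg} for all $d\ge 2$ other than $3,5,7$. It was
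asked in \cite[Question~4.12]{bg} whether such a group can be mixing of
order $3$ for some $d$. As far as we know, the only groups of
automorphisms of a finite-dimensional $X$ that were known to be mixing of
order $3$ are the virtually abelian ones.

Theorem \ref{th:main} bounds the order of mixing from below by a power of
$\mu(\Gamma)$. The argument behind Theorem \ref{th:bh} gives a bound in
the other direction.

\begin{cor}\label{c:order}
Let $\Gamma$ be a mixing group of automorphisms of $X$ which is not
virtually abelian. Assume that $\Gamma$ is finitely generated or that $X$
is a torus. Put $\mu=\mu(\Gamma)$ and $C=C(n)$, where $n$ is the
dimension of the Zariski closure of $\Gamma$.
\begin{enumerate}
\item[(a)] $\ord(\Gamma)\ge\mu^{1/C}-1$.
\item[(b)] There exist a subgroup $\Lambda\subset\Gamma$ and a closed
connected $\Lambda$-invariant subgroup of $X$ on which $\Lambda$ is not
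mixing of order $\mu+1$.
\item[(c)] If every subgroup of $\Gamma$ acts semisimply on $\Q^d$, then
$$
\mu^{1/C}-1\le\ord(\Gamma)\le\mu.
$$
\end{enumerate}
\end{cor}

Here are two families to which these results apply. Denote by
$\rho_d:\SL(2,\Z)\to\SL(d,\Z)$ the representation on binary forms of
degree $d-1$.

\begin{cor}\label{c:sl2}
Let $s\ge 2$ and $d>s^{C(3)}$.
\begin{enumerate}
\item[(a)] Every pairwise mixing set of $s$ automorphisms of $\T^d$ from
$\rho_d(\SL(2,\Z))$ is mixing.
\item[(b)] If $d$ is even and $\Gamma\subset\SL(2,\Z)$ is an infinite
subgroup without nontrivial unipotent elements, then $\rho_d(\Gamma)$ is
mixing of order $s$ on $\T^d$.
\end{enumerate}
\end{cor}

Let $D$ be a central division algebra of degree $p$ over $\Q$ with
$D\otimes\R\simeq\Mat(p,\R)$, and let $\cO$ be an order in $D$. Such
algebras exist for every $p\ge 2$. We write $\SL(1,D)$ for the algebraic
group of elements of reduced norm one. The group $\SL(1,\cO)$ is a
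cocompact, Zariski dense lattice in $\SL(p,\R)$ (see \cite{pr}).

\begin{cor}\label{c:lattice}
Let $p$ be a prime, $\Gamma=\SL(1,\cO)$, and let
$\rho:\SL(1,D)\to\GL(d)$ be a representation defined over $\Q$ with
$\rho(\Gamma)\subset\GL(d,\Z)$. Assume that the center acts nontrivially
on each irreducible summand of $\C^d$, and let $\mu$ be the least
dimension of such a summand. Then $\rho(\Gamma)$ is mixing on $\T^d$, and
$$
\mu^{1/C}-1\le\ord(\rho(\Gamma))\le\mu,\qquad C=C(p^2-1).
$$
There are such representations with arbitrarily large $\mu$.
\end{cor}

For $p=2$, the group $\SL(1,\cO)$ contains the fundamental group of a
closed surface, and for $p\ge 3$, it has property (T). Thus each of these
groups acts on tori with arbitrarily high, but finite, order of mixing.

\subsection{Groups with a prescribed order of mixing}
Corollary \ref{c:sl2} already answers the question from \cite{bg}. A
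separate construction gives the exact order, in a small dimension.

\begin{thm}\label{th:exact}
For every $s\ge 2$, there exists a free nonabelian group of automorphisms
of $\T^{s^2}$ which is mixing of order $s$, but not of order $s+1$. Such
a group also exists on $\T^d$ for every $d\ge c\,s^2$, where $c$ is an
absolute constant.
\end{thm}

In particular, $\SL(9,\Z)$ has a free nonabelian subgroup which is mixing
of order $3$. On totally disconnected groups, every finite order is
attained by commuting automorphisms (see \cite{eiw}). Theorem
\ref{th:exact} is the counterpart of this fact for tori, where Theorem
\ref{th:sw} rules out commuting examples.

\subsection{}
A failure of mixing produces a variety of tuples $(g_1,\ldots,g_s)$ on
which $g_1x_1+\cdots+g_sx_s=0$ for fixed vectors $x_i$. We differentiate
this relation along the variety. For commuting matrices, this leads to a
Wronskian, as in the work of J.~F.~Voloch \cite{vol} and of
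W.~D.~Brownawell and D.~W.~Masser \cite{bm}, and then to a unit equation,
as in \cite{sw}. In general, we obtain a system of differential equations
similar to the one for abelian relations of a web (see \cite{dam,pp}).
Using O.~Gabber's involutivity theorem \cite{gab}, we show that this
system differs from a combination of its proper subsystems only by
finite-dimensional modules. Large representations have no extensions with
these modules, and this allows an induction on $s$.

Section \ref{sec:rel} collects known facts about linear relations. A
bound for the dimension of the modules just mentioned is proved in
Section \ref{sec:dim}, and the induction is carried out in Section
\ref{sec:web}. Theorem \ref{th:main} is proved in Section \ref{sec:main},
its corollaries in Section \ref{sec:cor}, and Theorem \ref{th:exact} in
Section \ref{sec:free}. The examples are in Section \ref{sec:ex}.

\section{Mixing and linear relations}\label{sec:rel}

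The following criterion is standard (cf.\ \cite[Lemma~2.1]{bg}).

\begin{lem}\label{l:crit}
A sequence of $s$-tuples of epimorphisms with dual matrices $g_{i,m}$ is
not mixing iff there exist $x_1,\ldots,x_s\in\C^d$, not all zero, such
that
\begin{equation}\label{eq:rel}
g_{1,m}x_1+\cdots+g_{s,m}x_s=0
\end{equation}
for infinitely many $m$. In this case, one can take $x_i\in\Q^d$.
\end{lem}

\begin{proof}
If $x_i\in\hat X$, then the integral over $X$ of the product of the
characters $g_{i,m}x_i$ is $1$ when (\ref{eq:rel}) holds and $0$
otherwise. Epimorphisms preserve $\nu$, and characters span a dense
subspace of $L^s(X)$. Hence, H\"older's inequality gives the criterion
with $x_i\in\hat X$. For a fixed infinite set of indices $m$, the
solutions of (\ref{eq:rel}) form a subspace defined over $\Q$. Therefore,
$\hat X$ can be replaced by $\Q^d$ or by $\C^d$.
\end{proof}

Passing to dual matrices reverses products. Thus, in the definition of
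mixing of order $s$, the condition on the sequence becomes
$g_{i,m}^{-1}g_{j,m}\to\infty$ for $i\ne j$. We shall also use that an
infinite group of automorphisms is mixing iff none of its elements of
infinite order has eigenvalue $1$ (see \cite[Proposition~4.3]{bg}).

The next lemma is a variant of the proofs of Theorem \ref{th:bh} and of
\cite[Corollary~4.8]{bg}.

\begin{lem}\label{l:ch}
Let $\Gamma$ be a free group of automorphisms with free generators $a,b$,
and let $W\subset\C^d$ be a $\Gamma$-invariant subspace of dimension
$r\ge 1$. Then $\Gamma$ is not mixing of order $r+1$.
\end{lem}

\begin{proof}
Let $\sum_{k=0}^r c_kx^k$ be the characteristic polynomial of $a|_W$, and
let $w\in W-\{0\}$. By the Cayley--Hamilton theorem,
$$
\sum_{k=0}^r b^ma^kb^{-m}(c_kw)=0\quad\hbox{for all $m$.}
$$
Since $b^ma^{l-k}b^{-m}\to\infty$ for $k\ne l$, Lemma \ref{l:crit}
applies.
\end{proof}

As in \cite{sw}, the arithmetic input is the finiteness theorem for unit
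equations. The following form of it is contained in
\cite[Theorem~1.1]{ess}.

\begin{thm}[Evertse; van der Poorten, Schlickewei]\label{th:unit}
Let $E$ be a finitely generated subgroup of $\C^\times$, $r\ge 2$, and
$a_1,\ldots,a_r\in\C^\times$. Up to proportionality, the equation
$a_1u_1+\cdots+a_ru_r=0$ has only finitely many solutions $u\in E^r$ for
which no nonempty proper subsum vanishes.
\end{thm}

\section{Finite-dimensional submodules}\label{sec:dim}

In this section, $\cD$ is a ring which contains a field $K$, not
necessarily central, and elements $\theta_1,\ldots,\theta_r$ with the
following properties.
\begin{itemize}
\item The monomials
$\theta^\alpha=\theta_1^{\alpha_1}\cdots\theta_r^{\alpha_r}$,
$\alpha\in\N^r$, form a basis of $\cD$ as a left vector space over $K$.
Here $\N=\{0,1,\ldots\}$.
\item The spans $F_k$ of the monomials of degree at most $k$ satisfy
$F_jF_k\subset F_{j+k}$, and $\gr\cD$ is the commutative polynomial ring
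over $K$ in the symbols of $\theta_1,\ldots,\theta_r$.
\end{itemize}
Modules are left modules, and dimensions are taken over $K$.

\begin{pro}\label{p:dim}
Let $N$ be a submodule of $\cD^l$ generated by elements of $F_1^l$. Then
every finite-dimensional submodule of $\cD^l/N$ has dimension at most
$(2l)^{\kappa(r)}$, where $\kappa(r)=1+r(r+2)^{r+1}$.
\end{pro}

We follow the method of cone decompositions due to T.~Dub\'e \cite{dub},
which was adapted to enveloping algebras in \cite{al} (see also
\cite{cg}). We give the proof because we need modules of large rank and
noncentral coefficients.

Let $I$ be a finite set. A {\it staircase} is a set $\Delta\subset\N^I$
such that $v\in\Delta$ and $w\le v$ (coordinatewise) imply $w\in\Delta$.
A {\it cone} is a set $v+\N^J$ with $J\subset I$. Its {\it degree} is the
sum $|v|$ of the coordinates of $v$, and its {\it dimension} is $|J|$.

\begin{lem}\label{l:cones}
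Every nonempty staircase $\Delta$ has a finite partition into cones with
the following properties.
\begin{enumerate}
\item[(a)] No cone contained in $\Delta$ has larger dimension than the
cone of the partition which contains $0$.
\item[(b)] For each cone of the partition of degree $e\ge 1$, the
partition has a cone of degree $e-1$ and of at least the same dimension.
\item[(c)] If all cones of the partition have degree at most $e$, then
$|w|\le e+1$ for every minimal element $w$ of $\N^I-\Delta$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\Delta=\N^I$, take a single cone. Otherwise, choose $J$ of the
largest cardinality with $\N^J\subset\Delta$, pick $j\in I-J$, and let
$\varepsilon$ be the $j$-th basis vector. Consider the staircases
$$
\Delta'=\{v\in\Delta:\,v_j=0\}\subset\N^{I-\{j\}},\qquad
\Delta''=\{v:\,v+\varepsilon\in\Delta\}\subset\Delta.
$$
We have $\Delta''\ne\Delta$, since otherwise $\Delta$ would contain
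$\N^{J\cup\{j\}}$. Decreasing chains of staircases terminate by Dickson's
lemma. By induction on $|I|$ and on $\Delta$, we may therefore assume
that $\Delta'$ and, if it is nonempty, $\Delta''$ have the required
partitions. They give a partition of
$\Delta=\Delta'\sqcup(\varepsilon+\Delta'')$.

A cone contained in $\Delta$ has dimension at most $|J|$, and the cone of
$\Delta'$ containing $0$ has dimension $|J|$. This gives (a). It also
gives (b) for the cone containing $\varepsilon$, and for the other cones
(b) is inherited. Finally, let $w$ be minimal in the complement of
$\Delta$. If $w_j=0$, it is minimal in the complement of $\Delta'$. If
$w_j>0$, then $w-\varepsilon$ is minimal in the complement of $\Delta''$.
This gives (c).
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:dim}]
Order the monomials $\theta^\alpha e_i$ of $\cD^l$ by degree, then
lexicographically in $\alpha$, and then by $i$. Write $\lm$ for the
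leading monomial. If $\lm(f)=\theta^\alpha e_i$, then
$\lm(\theta^\beta f)=\theta^{\alpha+\beta}e_i$.

Suppose that $P=(P_k)_{k\ge 0}$ is a sequence of subspaces
$P_k\subset F_k^l$ with $F_1P_k\subset P_{k+1}$. Then the sets
$$
\Delta_i(P)=\{(\alpha,\beta)\in\N^r\times\N:\
\theta^\alpha e_i\notin\lm(P_{|\alpha|+\beta})\},\quad i=1,\ldots,l,
$$
are staircases. Together they have exactly $\dim(F_k^l/P_k)$ elements of
degree $k$.

Let $f_1,\ldots,f_t\in F_1^l$ generate $N$. We apply this construction to
the sequences
$$
P_k=\sum_{j=1}^t F_{k-1}f_j,\qquad
Q^j_k=\Big\{u\in F_k:\ uf_j\in\sum_{i<j}F_kf_i\Big\},
$$
where $F_{-1}=0$ and $j=1,\ldots,t$. Note that
$\dim P_{k+1}=\sum_j\dim(F_k/Q^j_k)$. Partition all the resulting
nonempty staircases as in Lemma \ref{l:cones}. Define the {\it weight}
$e(\sigma)$ of a cone $\sigma$ to be its degree if it comes from $P$, and
its degree plus one if it comes from some $Q^j$. Counting dimensions in
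each degree, we obtain
\begin{equation}\label{eq:hilbert}
\sum_\sigma\frac{\tau^{e(\sigma)}}{(1-\tau)^{\dim\sigma}}
=\frac{l}{(1-\tau)^{r+1}}.
\end{equation}

Let $b_k$ be the number of cones of dimension at least $k$. By Lemma
\ref{l:cones}(b), $e(\sigma)\le b_{\dim\sigma}$ for every $\sigma$. Expand
(\ref{eq:hilbert}) in powers of $1-\tau$. The coefficient of
$(1-\tau)^{-r-1}$ gives $b_{r+1}=l$. For $0\le k\le r$, the coefficient
of $(1-\tau)^{-k}$ gives
$$
b_k-b_{k+1}\le\sum_{\dim\sigma>k}\binom{e(\sigma)}{\dim\sigma-k}
\le b_{k+1}^{r+2}.
$$
Hence, $2b_k\le(2b_{k+1})^{r+2}$, and $b_0\le(2l)^{(r+2)^{r+1}}$.

All cones have degree less than $b_0$, again by Lemma \ref{l:cones}(b).
Since $N=\bigcup_kP_k$, Lemma \ref{l:cones}(c) shows that every monomial
in $\lm(N)$ is a multiple of a monomial in $\lm(N)$ of degree at most
$b_0$.

Now let $N'\supset N$ be a submodule with $\dim(N'/N)<\infty$. This
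dimension is the cardinality of $\lm(N')-\lm(N)$. Suppose that the latter
set contains $\theta^\alpha e_i$ with $\alpha_j\ge b_0$ for some $j$. By
the previous paragraph, it then contains all the monomials obtained by
increasing $\alpha_j$, which is impossible. Therefore,
$\dim(N'/N)\le l\,b_0^r\le(2l)^{\kappa(r)}$.
\end{proof}

\section{Linear relations between horizontal vectors}\label{sec:web}

Let $K$ be a field of characteristic zero with a derivation $\partial$,
which we apply to vectors and matrices entrywise, and let $V=K^d$. Let
$\fg\subset\Mat(d,K)$ be a Lie algebra over $K$ with $\dim\fg\le n$ and
$\partial\fg\subset\fg$. We fix $\xi_1,\ldots,\xi_s\in\fg$ and consider
the operators
$$
\nabla_i=\partial-\xi_i:V\to V,\quad i=1,\ldots,s.
$$
For a nonempty set $S\subset\{1,\ldots,s\}$, let $\fh_S$ be the smallest
Lie subalgebra of $\fg$ which contains $\nabla_i-\nabla_j$ for $i,j\in S$
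and is stable under the maps
$$
\eta\mapsto[\nabla_i,\eta]=\partial\eta-[\xi_i,\eta],\quad i\in S.
$$
Denote by $U_S$ the enveloping algebra of $\fh_S$ over $K$. For $i,j\in
S$, define matrices $p_{k,j}$, which depend on $i$, by
\begin{equation}\label{eq:p}
p_{0,j}=1,\qquad
p_{k+1,j}=[\nabla_i,p_{k,j}]+p_{k,j}(\nabla_i-\nabla_j).
\end{equation}
They lie in the image of $U_S$ in $\Mat(d,K)$. Finally, put
$$
R=(2^{n+2}s)^{\kappa(n+1)}.
$$

\begin{pro}\label{p:web}
Assume that every $S$ with $|S|\ge 2$ satisfies one of the following
conditions.
\begin{enumerate}
\item[(A)] The algebra $\fh_S$ is abelian, and for some $i\in S$ the
determinant
$$
w_S=\det\left(p_{k,j}:\,0\le k<|S|,\ j\in S\right),
$$
computed in the commutative image of $U_S$, is an invertible matrix.
\item[(B)] $\Ext^k_{U_S}(F,V)=0$ for all $k\ge 0$ and all $U_S$-modules
$F$ with $\dim F\le R$.
\end{enumerate}
If $y_1,\ldots,y_s\in V$ satisfy $\nabla_iy_i=0$ for all $i$ and
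$y_1+\cdots+y_s=0$, then all $y_i$ vanish.
\end{pro}

We first introduce the rings which act on the solutions. For $i\in S$,
the maps $\partial$ on $K$ and $[\nabla_i,\cdot\,]$ on $\fh_S$ extend to a
derivation $\delta_i$ of $U_S$. Let
$$
\cD_S=\bigoplus_{k\ge 0}U_S\nabla_i^k,\qquad
\nabla_iu=u\nabla_i+\delta_i(u)\quad\hbox{for $u\in U_S$,}
$$
be the corresponding skew polynomial ring, in which $\nabla_i$ is now a
formal symbol. For $j\in S$, put $\nabla_j=\nabla_i+(\xi_i-\xi_j)\in\cD_S$.
With this notation, $\cD_S$ does not depend on $i$. The space $V$ is a
$\cD_S$-module, and $\cD_T\subset\cD_S$ for $T\subset S$.

The subspace $L_S=K\nabla_i\oplus\fh_S$ is closed under commutators. By
the definition of $\fh_S$, it is the smallest left $K$-subspace of $\cD_S$
which has this property and contains all $\nabla_j$, $j\in S$. By the
Poincar\'e--Birkhoff--Witt theorem, $\cD_S$ is a ring of the kind
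considered in Section \ref{sec:dim}, with $\theta_1,\ldots,\theta_r$ a
basis of $L_S$ and $r\le n+1$. In particular, it is Noetherian.

Let $M$ be a finitely generated $\cD_S$-module. Denote by $J(M)$ the
radical of the annihilator of $\gr M$ in $\gr\cD_S$, where $M$ carries a
good filtration. This ideal is independent of the filtration, and
$J(M)=J(M')\cap J(M/M')$ for every submodule $M'$ (see
\cite[Appendix~D]{htt}). We use the following theorem from \cite{gab}.

\begin{thm}[Gabber]\label{th:gab}
Let $\cD$ be a ring with an exhaustive filtration
$F_0\subset F_1\subset\cdots$ such that $\gr\cD$ is a commutative
Noetherian $\Q$-algebra. Then for every finitely generated $\cD$-module
$M$, the ideal $J(M)$ is closed under the Poisson bracket.
\end{thm}

In particular, if the symbols of two elements of $L_S$ lie in $J(M)$, then
so does the symbol of their commutator.

\begin{proof}[Proof of Proposition \ref{p:web}]
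For $T\subset S$, let $M(S,T)$ be the $\cD_S$-module with generators
$e_j$, $j\in T$, and relations
$$
\nabla_je_j=0\quad(j\in T),\qquad\sum_{j\in T}e_j=0.
$$
It is zero if $|T|\le 1$. Call a $\cD_S$-module $M$ {\it negligible} if
$\Ext^k_{U_S}(M,V)=0$ for all $k\ge 0$. If two terms of a short exact
sequence are negligible, then so is the third.

We show by induction on $|S|$ that $M(S,S)$ is negligible. This will
prove the proposition, because for $S=\{1,\ldots,s\}$, the assignment
$e_j\mapsto y_j$ defines an element of $\Hom_{U_S}(M(S,S),V)$. Let
$|S|\ge 2$.

\medskip
\noindent{\it Case (A).} Define elements $\tilde p_{k,j}\in U_S$ by the
recursion (\ref{eq:p}). Since $\nabla_ie_j=(\nabla_i-\nabla_j)e_j$, we
have $\nabla_i^ke_j=\tilde p_{k,j}e_j$. Hence, the $e_j$ generate
$M(S,S)$ over the commutative ring $U_S$, and
$$
\sum_{j\in S}\tilde p_{k,j}e_j=0\quad\hbox{for all $k\ge 0$.}
$$
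By Cramer's rule, the element
$\det(\tilde p_{k,j}:\,0\le k<|S|,\ j\in S)$ annihilates $M(S,S)$. On $V$
it acts as the invertible matrix $w_S$. Thus it acts on
$\Ext^k_{U_S}(M(S,S),V)$ both as zero and bijectively, and this group
vanishes.

\medskip
\noindent{\it Case (B).} Let $T$ be a nonempty proper subset of $S$.
Writing $\cD_T$ and $\cD_S$ as polynomials in the same $\nabla_j$,
$j\in T$, we see that $\cD_S=U_S\otimes_{U_T}\cD_T$. Therefore,
$$
M(S,T)=\cD_S\otimes_{\cD_T}M(T,T)=U_S\otimes_{U_T}M(T,T).
$$
Since $U_S$ is a free right $U_T$-module,
$$
\Ext^k_{U_S}(M(S,T),V)=\Ext^k_{U_T}(M(T,T),V)=0
$$
by the inductive assumption. Thus, $M(S,T)$ is negligible for every
$T\ne S$.

Since $\dim L_S\le n+1$, we can choose a nonempty $A\subset S$ with
$|A|\le n+1$ and $L_A=L_S$. Indeed, add indices one at a time, each time
increasing the dimension of $L_A$. For $a\in T\subset S$, let
$$
\pi_a:M(S,T)\to M(S,T-\{a\})
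$$
send $e_a$ to $0$ and $e_j$ to $e_j$ for $j\ne a$. This map is surjective,
and its kernel is $\cD_Se_a$. The maps $\pi_a$ commute with each other.
With the usual alternating signs, they define a complex
$$
0\to E^0\to E^1\to\cdots\to E^{|A|}\to 0,\qquad
E^k=\bigoplus_{I\subset A,\ |I|=k}M(S,S-I).
$$
Denote its cohomology modules by $H^k$. We claim that $\dim H^k\le R$.

Fix $a\in A$. The terms with $a\notin I$ form one complex, the terms with
$a\in I$ form another, and $\pi_a$ maps the first onto the second. Up to
a shift and signs, $E^\bullet$ is the mapping cone of this surjection.
Hence, it has the same cohomology as the complex of kernels. The terms of
the latter are finite direct sums of quotients of $\cD_S/\cD_S\nabla_a$.
It follows that $J(H^k)$ contains the symbol of $\nabla_a$.

This holds for every $a\in A$. By Theorem \ref{th:gab}, $J(H^k)$ contains
the symbols of all elements of $L_A=L_S$. Thus, $\gr H^k$ is a finitely
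generated module over a polynomial ring in which all the variables act
nilpotently, and $H^k$ is finite-dimensional. Moreover, $H^k$ is a
submodule of the quotient of $E^k$ by the image of $E^{k-1}$. This
quotient has a presentation with at most $2^{n+1}s$ generators and with
relations of degree at most one. The claim now follows from Proposition
\ref{p:dim}.

By (B), all the modules $H^k$ are negligible. We have seen that $E^k$ is
negligible for $k\ge 1$. Let $Z^k$ and $B^k$ be the cocycles and the
coboundaries. Using the exact sequences
$$
0\to Z^k\to E^k\to B^{k+1}\to 0,\qquad 0\to B^k\to Z^k\to H^k\to 0,
$$
we deduce by descending induction that $Z^k$ and $B^k$ are negligible for
$k\ge 1$. Since $Z^0=H^0$, the first sequence with $k=0$ shows that
$E^0=M(S,S)$ is negligible.
\end{proof}

\section{Pairwise mixing and mixing (proof of Theorem \ref{th:main})}
\label{sec:main}

We take
$$
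C=n+(n+3)\kappa(n+1).
$$
Since $s\ge 2$, the assumption of the theorem gives
\begin{equation}\label{eq:mu}
\mu(\Gamma)>2^nR,
\end{equation}
with $R$ as in Section \ref{sec:web}. Let $G\subset\GL(d,\C)$ be the
Zariski closure of $\Gamma$. Suppose that a sequence
$z_m=(g_{1,m},\ldots,g_{s,m})\in\Gamma^s$ is pairwise mixing, but not
mixing. By Lemma \ref{l:crit}, after passing to a subsequence, we may
assume that (\ref{eq:rel}) holds for all $m$, where the $x_i$ are not all
zero.

Among the Zariski closures in $G^s$ of subsequences of $(z_m)$, choose a
minimal one, $Z$. Some irreducible component of $Z$ contains a
subsequence, so $Z$ is irreducible. We may assume that $Z$ is the closure
of the whole sequence. The projections $g_i:Z\to G$ satisfy
$\sum_ig_ix_i=0$. We regard them as points of $G$ over the function field
$K=\C(Z)$.

The field $K$ has a derivation $\partial$ whose field of constants is
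$\C$. To see this, choose a transcendence basis $u_1,\ldots,u_r$ of $K$
over $\C$, and put $\partial u_k=\alpha_ku_k$, where the $\alpha_k\in\C$
are linearly independent over $\Q$. The numerator and the denominator of
a constant in $\C(u_1,\ldots,u_r)$, written in lowest terms, are
eigenvectors of $\partial$ with the same eigenvalue. Hence, they are
proportional. The derivation extends uniquely to $K$, and the minimal
polynomial of a constant of $K$ has constant coefficients. Thus there are
no constants outside $\C$.

We shall use the following consequence. A subspace of $K^l$ which is
stable under $\partial$ is spanned by vectors from $\C^l$, because its
basis in reduced echelon form is annihilated by $\partial$.

Put $\fg=K\otimes\Lie(G)$, and let $\xi_i=(\partial g_i)g_i^{-1}\in\fg$ be
the logarithmic derivative of $g_i$. Then
$\nabla_i=g_i\circ\partial\circ g_i^{-1}$, and the vectors $y_i=g_ix_i$
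satisfy
$$
\nabla_iy_i=0,\qquad y_1+\cdots+y_s=0.
$$
They are not all zero. To reach a contradiction, it remains to verify the
assumption of Proposition \ref{p:web}.

Fix $S$ with $|S|\ge 2$ and $i\in S$. For $j\in S$, write
$$
g_j=g_it_jc_j,\quad\hbox{where $c_j=g_{i,1}^{-1}g_{j,1}\in\Gamma$.}
$$
Then $t_j:Z\to G$ is a morphism with $t_j(z_1)=1$. Let $\Lambda$ be the
subgroup of $\Gamma$ generated by the elements $t_j(z_m)$, $j\in S$,
$m\ge 1$, and let $H$ be its Zariski closure. The sets $t_j(Z)$ lie in
$H$, are irreducible, and contain $1$. Hence, $\Lambda$ lies in the
identity component of $H$, and $H$ is connected.

Put $\eta_j=(\partial t_j)t_j^{-1}$. Conjugation by $g_i^{-1}$ takes
$\nabla_i$ to $\partial$ and $\nabla_j$ to $\partial-\eta_j$. Therefore,
$g_i^{-1}\fh_Sg_i$ is the smallest $\partial$-stable Lie algebra
containing all $\eta_j$. It follows that
$$
g_i^{-1}\fh_Sg_i=K\otimes\fh
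$$
for a complex Lie subalgebra $\fh\subset\Lie(H)$.

\begin{lem}\label{l:B}
If $\Lambda$ is not virtually abelian, then $S$ satisfies {\rm (B)}.
\end{lem}

\begin{proof}
We first check that every $\fh$-invariant subspace $W\subset\C^d$ is
$\Lambda$-invariant. The space $K\otimes W$ is stable under $\partial$
and $\eta_j$, and
$$
\partial(t_j^{-1}w)=t_j^{-1}(\partial w-\eta_jw).
$$
Hence, $t_j^{-1}(K\otimes W)$ is stable under $\partial$ and equals
$K\otimes W'$ for some $W'\subset\C^d$. This means that $t_j(z)W'=W$ for
all $z\in Z$. Taking $z=z_1$, we obtain $W'=W$, as required.

Consequently, all composition factors of the $\fh$-module $\C^d$ have
dimension at least $\mu(\Gamma)$. Let $\fl$ be a Levi subalgebra of $\fh$.
The radical of $\fh$ acts on each of these factors by scalars, so they
remain irreducible under $\fl$. They also remain irreducible after
extending scalars to $K$. Thus, under the semisimple subalgebra
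$$
\fl_S=g_i(K\otimes\fl)g_i^{-1}\subset\fh_S,
$$
every nonzero submodule of $V$ has dimension at least $\mu(\Gamma)$.

Let $F$ be a $U_S$-module with $\dim F\le R$. The groups
$\Ext^k_{U_S}(F,V)=H^k(\fh_S,\Hom_K(F,V))$ are computed by the
Chevalley--Eilenberg complex with terms
$$
\Hom_K\left({\textstyle\bigwedge^k}\fh_S\otimes F,\,V\right)
$$
(see \cite[Chapter~7]{wei}). The algebra $\fl_S$ acts on this complex,
and by Cartan's formula, it acts trivially on the cohomology. By complete
reducibility, every cohomology class has an $\fl_S$-invariant
representative. On the other hand, by (\ref{eq:mu}),
$$
\dim\left({\textstyle\bigwedge^k}\fh_S\otimes F\right)\le 2^nR<\mu(\Gamma).
$$
Hence, there are no nonzero $\fl_S$-invariant cochains.
\end{proof}

\begin{lem}\label{l:A}
If $\Lambda$ is virtually abelian, then $S$ satisfies {\rm (A)}.
\end{lem}

\begin{proof}
Since $H$ is connected, it is abelian, and so is $\fh_S$. It follows from
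(\ref{eq:p}) by induction that
$$
g_i^{-1}p_{k,j}g_i=(\partial^kt_j)t_j^{-1}.
$$
Choose a basis of $\C^d$ in which $H$ is upper triangular. Then
$g_i^{-1}w_Sg_i$ is upper triangular, and its diagonal entries are
$$
\det\left(\partial^k\chi(t_j):\,0\le k<|S|,\ j\in S\right)
\cdot\prod_{j\in S}\chi(t_j)^{-1},
$$
where $\chi$ runs over the diagonal characters of $H$. The first factor
is a Wronskian. Therefore, it suffices to show that for each $\chi$, the
functions $\chi(t_j)$, $j\in S$, are linearly independent over $\C$.

Suppose that they are not, and take a relation
\begin{equation}\label{eq:unit}
\sum_{j\in S'}a_j\chi(t_j)=0,\qquad a_j\in\C^\times,
\end{equation}
with a minimal nonempty $S'\subset S$. Clearly, $|S'|\ge 2$. Since $H$ is
abelian, it has a common eigenvector $v\ne 0$ with character $\chi$. The
$\Q$-span of $\Lambda$ is a finite-dimensional algebra which preserves
$\C v$. Hence, $\chi(\Lambda)$ lies in a number field. Its elements and
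their inverses are integral over $\Z[1/q]$, so $\chi(\Lambda)$ is finitely
generated by Dirichlet's unit theorem.

Fix distinct $j,k\in S'$, and apply Theorem \ref{th:unit} to the values
of (\ref{eq:unit}) at the points $z_m$. At each $z_m$, either a nonempty
proper subsum vanishes, or $\chi(t_j)/\chi(t_k)$ takes one of finitely
many values. These are finitely many closed conditions on $Z$. Since $Z$
is irreducible and the points $z_m$ are dense, one of them holds
identically. By the minimality of $S'$, it is not the vanishing of a
subsum. Thus, $\chi(t_j)/\chi(t_k)$ is constant, and it equals $1$ at
$z_1$. We conclude that $t_jv=t_kv$, that is,
$$
g_{j,m}(c_j^{-1}v)-g_{k,m}(c_k^{-1}v)=0\quad\hbox{for all $m$.}
$$
By Lemma \ref{l:crit}, this contradicts pairwise mixing.
\end{proof}

Lemmas \ref{l:B} and \ref{l:A} show that Proposition \ref{p:web} applies.
This completes the proof of Theorem \ref{th:main}.\qed

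\section{Proofs of the corollaries from Subsection \ref{sub:groups}}
\label{sec:cor}

\begin{proof}[Proof of Corollary \ref{c:order}]
In both cases, $\Gamma\subset\GL(d,\Z[1/q])$ for some $q$. Since $\Gamma$
is mixing, the sequences in the definition of mixing of order $s$ are
pairwise mixing. Hence, (a) follows from Theorem \ref{th:main}.

Let $\Lambda$ be a subgroup which is not virtually abelian and has a
constituent $W$ of dimension $\mu$. Solvable mixing groups are virtually
abelian (see \cite[Lemma~4.4]{bg}). Therefore, by the Tits alternative
\cite{tits}, $\Lambda$ contains a free group of rank two.

The factors of a composition series of the $\Lambda$-module $\Q^d$ have
semisimple complexifications. Hence, there is a $\Lambda$-invariant
subspace $V_0\subset\Q^d$ such that $W$ embeds in $(\Q^d/V_0)\otimes\C$.
The annihilator $Y\subset X$ of $\hat X\cap V_0$ is $\Lambda$-invariant.
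Its character group $\hat X/(\hat X\cap V_0)$ is torsion free, so $Y$ is
connected. Lemma \ref{l:ch}, applied to $Y$, gives (b). If $\Lambda$ acts
semisimply, we can take $V_0=0$, and this gives (c).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:sl2}]
Proper algebraic subgroups of $\SL(2,\C)$ are virtually solvable, and
virtually solvable subgroups of $\SL(2,\Z)$ are virtually cyclic. Hence,
every subgroup of $\SL(2,\Z)$ which is not virtually abelian is Zariski
dense, and $\mu(\rho_d(\SL(2,\Z)))=d$. Now (a) follows from Theorem
\ref{th:main}.

In (b), every $\gamma\in\Gamma$ of infinite order has a real eigenvalue
$\lambda$ with $|\lambda|>1$. The eigenvalues of $\rho_d(\gamma)$ are odd
powers of $\lambda$. Thus, $\rho_d(\Gamma)$ is mixing, and Theorem
\ref{th:main} applies again.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:lattice}]
Let $G=\SL(1,D)$. It is well known that $G$ has very few subgroups
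defined over $\Q$ (see \cite{gg}), and we recall the argument. Since $p$
is prime, a subalgebra of $D$ is $\Q$, a field of degree $p$, or $D$.

Let $\gamma\in\Gamma$ have infinite order. It generates a field $L$ of
degree $p$ and lies in the norm one torus of $L$, which is a maximal
torus of $G$. The characters of this torus span the Galois module
$\Q^p/\Q(1,\ldots,1)$. The Galois group permutes the coordinates
transitively, so it contains a $p$-cycle, and the module is irreducible.
Hence, the powers of $\gamma$ are Zariski dense in the torus. Every
weight of $\rho$ is nontrivial on the center of $G$, which lies in the
torus. It follows that $\rho(\gamma)$ does not have eigenvalue $1$, and
$\rho(\Gamma)$ is mixing.

Let $\Lambda\subset\Gamma$ be a subgroup which is not virtually abelian,
and let $H$ be the identity component of its Zariski closure. The group
$\Lambda\cap H$ is not abelian, so it spans $D$, and $H$ acts irreducibly
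on $\C^p$. Also, $\Lambda\cap H$ has an element of infinite order,
because torsion subgroups of $\GL(p^2,\Q)$ are finite. Hence, $H$
contains a maximal torus. An irreducible connected subgroup of
$\SL(p,\C)$ containing a maximal torus is the whole group. Therefore,
$\mu(\rho(\Gamma))=\mu$. The lower bound follows from Corollary
\ref{c:order}(a). The upper bound follows from Lemma \ref{l:ch}, applied
to a free subgroup of $\Gamma$.

For the last statement, take $k$ prime to $p$, and let $G$ act on
$D^{\otimes k}$ by left multiplication in each factor. The isotypic
component of $\Sym^k(\C^p)$ is the eigenspace of the Casimir operator for
its largest eigenvalue, which is rational. Hence, this component is
defined over $\Q$, and it meets $\cO^{\otimes k}$ in a
$\Gamma$-invariant lattice. The center acts on it nontrivially, and
$\mu=\binom{k+p-1}{p-1}$.
\end{proof}

\section{Free groups with a prescribed order of mixing}\label{sec:free}

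Division algebras were used in \cite{bg} to construct mixing groups. We
combine them with a ping-pong construction. Property (b) in the next
lemma is the analog for free groups of the hyperconvexity of limit curves
studied by F.~Labourie \cite{lab}.

For a free group $\Gamma$ with a fixed basis, $\partial\Gamma$ denotes
the space of infinite reduced words. A sequence in $\Gamma$ converges to
$\eta\in\partial\Gamma$ if its terms share longer and longer prefixes
with $\eta$.

\begin{lem}\label{l:flags}
Let $s\ge 2$. Every Zariski dense subgroup of $\SL(s,\R)$ contains a free
group $\Gamma$ of rank two with the following property. There are
$\Gamma$-equivariant maps $\zeta^k$, $0\le k\le s$, from $\partial\Gamma$
to the Grassmannians of $k$-dimensional subspaces of $\R^s$ such that:
\begin{enumerate}
\item[(a)] If $\gamma_m\to\eta$, $\gamma_m^{-1}\to\eta'$, and $W_m\to W$,
where $W$ is a complement of $\zeta^{s-k}(\eta')$, then
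$\gamma_mW_m\to\zeta^k(\eta)$.
\item[(b)] If $\eta_1,\ldots,\eta_t$ are distinct and
$k_1+\cdots+k_t\le s$, then the sum of the subspaces
$\zeta^{k_j}(\eta_j)$ is direct.
\end{enumerate}
\end{lem}

\begin{proof}
A Zariski dense subgroup of $\SL(s,\R)$ contains an element $a$ whose
eigenvalues have distinct absolute values (see \cite{bl,pra}). It also
contains an element $h$ all of whose minors in an eigenbasis of $a$ are
nonzero. Put $b=hah^{-1}$. For a letter $c\in\{a^{\pm 1},b^{\pm 1}\}$,
let $F_c^k$ be the sum of the $k$ eigenlines of $c$ with the largest
eigenvalues in absolute value. By the choice of $h$, the sum of the four
subspaces $F_c^{k_c}$ is direct whenever $\sum_ck_c\le s$. Choose compact
neighborhoods $U_c^k$ of $F_c^k$ in the Grassmannians so small that
\begin{equation}\label{eq:direct}
\hbox{$\sum_cW_c$ is direct whenever $W_c\in U_c^{k_c}$ and
$\sum_ck_c\le s$.}
\end{equation}

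Let $\Omega_c^k$ be the set of subspaces which are complementary to every
member of $U_{c^{-1}}^{s-k}$. It is open, and it contains $U_{c'}^k$ for
$c'\ne c^{-1}$. Every subspace in its closure is complementary to
$F_{c^{-1}}^{s-k}$. Indeed, if $W$ meets $F_{c^{-1}}^{s-k}$ nontrivially,
then every subspace close to $W$ meets some member of $U_{c^{-1}}^{s-k}$
nontrivially.

The complements of $F_{c^{-1}}^{s-k}$ form the chart
$\Hom(F_c^k,F_{c^{-1}}^{s-k})$, on which $c$ acts linearly with all
eigenvalues of absolute value less than one. Hence, after replacing $a$
and $b$ by large powers, we may assume that each letter $c$ maps
$\Omega_c^k$ into $U_c^k$ with Lipschitz constant at most $1/2$. The four
sets $U_c^1$ are disjoint, and by the ping-pong lemma, $a$ and $b$ freely
generate a free group $\Gamma$.

For $\eta=c_1c_2\cdots$, the compact sets $c_1\cdots c_{l-1}U_{c_l}^k$
decrease to a point, which we take as $\zeta^k(\eta)$. These maps are
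equivariant.

To prove (a), let $\eta'=d_1d_2\cdots$. For some $l$, the subspace $W$ is
complementary to every member of $d_1\cdots d_{l-1}U_{d_l}^{s-k}$. The
same is then true of $W_m$ for large $m$. This means that
$$
(d_1\cdots d_{l-1})^{-1}W_m\in\Omega^k_{d_l^{-1}}.
$$
For large $m$, the reduced word $\gamma_m$ ends with
$d_l^{-1}\cdots d_1^{-1}$ and begins with a long prefix $c_1\cdots c_j$
of $\eta$. Applying its letters in turn, we obtain
$\gamma_mW_m\in c_1\cdots c_{j-1}U_{c_j}^k$, and (a) follows.

For (b), we claim that if all $\eta_j$ begin with the same letter $c$,
then the sum is direct and belongs to $U_c^k$, where $k=\sum_jk_j$. This
is clear for $t=1$. For $t>1$, we use induction on the largest length of
a common prefix of two of the words. Group the words $c^{-1}\eta_j$
according to their first letters, which differ from $c^{-1}$, and apply
the claim to each group. By (\ref{eq:direct}), the sum of the subspaces
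$\zeta^{k_j}(c^{-1}\eta_j)$ is direct and belongs to $\Omega_c^k$.
Applying $c$ proves the claim. Now (b) follows from (\ref{eq:direct}) by
grouping the $\eta_j$ according to their first letters.
\end{proof}

\begin{pro}\label{p:indep}
Let $\Gamma$ be as in Lemma \ref{l:flags}, $1\le r\le s$, and
$x_1,\ldots,x_r\in\GL(s,\R)$. Suppose that $g_{i,m}\in\Gamma$ and
$g_{i,m}^{-1}g_{j,m}\to\infty$ for $i\ne j$. Then there exists
$u\in\R^s$ such that the vectors $g_{i,m}x_iu$, $i=1,\ldots,r$, are
linearly independent for infinitely many $m$.
\end{pro}

\begin{proof}
We may assume that $g_{1,m}=1$, and we omit the index $m$. For a nonempty
$I\subset\{2,\ldots,r\}$, let $q_I$ be the longest common prefix of the
words $g_i$, $i\in I$. Passing to a subsequence, we may assume that
$g_i^{-1}g_j$ converges to some $\eta_{ij}\in\partial\Gamma$ for $i\ne j$,
and that each sequence $q_I^{-1}g_i$, $1\le i\le r$, is constant or
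converges to a point of $\partial\Gamma$.

Since the $x_i$ are invertible, we can choose $u$ so that for every $i$,
the vector $v_i=x_iu$ lies in none of the finitely many proper subspaces
\begin{equation}\label{eq:avoid}
\sum_{j\ne i}\zeta^{k_j}(\eta_{ij}),\qquad\sum_{j\ne i}k_j\le s-1.
\end{equation}
Let $W_I$ be the span of the vectors $g_iv_i$, $i\in I$.

\medskip
\noindent{\it Claim.} Let $p=p_m$ be a common prefix of the words $g_i$,
$i\in I$, and suppose that the sequences $p^{-1}g_i$, $i\in I$, converge
to the same $\eta\in\partial\Gamma$. Then $\dim W_I=|I|$ for large $m$,
and $p^{-1}W_I\to\zeta^{|I|}(\eta)$.
\medskip

We use induction on $|I|$, and we write $q=q_I$. Then $p^{-1}q\to\eta$.
The word $q^{-1}p$ is a prefix of $q^{-1}$ whose length tends to
infinity, so it converges to $\eta'=\lim q^{-1}g_1$. There is at most one
$i_0\in I$ for which $q^{-1}g_{i_0}$ is a constant $\gamma$. Partition
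the remaining indices into classes $I_1,\ldots,I_t$ according to the
limits $\eta_1,\ldots,\eta_t$ of $q^{-1}g_i$. These limits differ from
$\eta'$ in the first letter. By the maximality of $q$, each $I_j$ is a
proper subset of $I$. Hence, by induction,
$$
q^{-1}W_{I_j}\to\zeta^{|I_j|}(\eta_j).
$$
By Lemma \ref{l:flags}(b), the sum
$$
\zeta^{|I_1|}(\eta_1)+\cdots+\zeta^{|I_t|}(\eta_t)+\zeta^{s-|I|}(\eta')
$$
is direct. If there is no $i_0$, it equals $\R^s$. If $i_0$ exists, the
sum is a hyperplane. In this case, $\eta'=\gamma\eta_{i_01}$ and
$\eta_j=\gamma\eta_{i_0i}$ for $i\in I_j$, so by (\ref{eq:avoid}), the
hyperplane does not contain $\gamma v_{i_0}=q^{-1}g_{i_0}v_{i_0}$. In
both cases, $W_I$ has dimension $|I|$ for large $m$, and $q^{-1}W_I$
converges to a complement of $\zeta^{s-|I|}(\eta')$. Applying Lemma
\ref{l:flags}(a) to the sequence $p^{-1}q$, we obtain the claim.

Now partition $\{2,\ldots,r\}$ according to the values of $\eta_{1j}$,
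and apply the claim with $p=1$ to each class. By Lemma \ref{l:flags}(b),
the vectors $g_jv_j$, $j\ge 2$, are linearly independent for large $m$,
and their span converges to one of the subspaces (\ref{eq:avoid}) with
$i=1$. This subspace does not contain $v_1$, which proves the
proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:exact}]
Let $D$ be a central division algebra of degree $s$ over $\Q$ with
$D\otimes\R\simeq\Mat(s,\R)$, and let $\cO$ be an order in $D$. Take a
free group $\Gamma\subset\SL(1,\cO)$ as in Lemma \ref{l:flags}. It acts
faithfully on $\cO\simeq\Z^{s^2}$ by left multiplication, and hence on
the dual torus $\T^{s^2}$.

Suppose that $\Gamma$ is not mixing of order $s$. By Lemma \ref{l:crit},
we have a relation (\ref{eq:rel}) for all $m$, with $x_i\in D$ not all
zero and $g_{i,m}^{-1}g_{j,m}\to\infty$ for $i\ne j$. Discard the terms
with $x_i=0$. The remaining $x_i$ are invertible matrices, because $D$ is
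a division algebra. Applying the relation to the vector $u$ from
Proposition \ref{p:indep}, we get a contradiction. On the other hand,
$D\otimes\C\simeq\Mat(s,\C)$ has a left ideal of dimension $s$. By Lemma
\ref{l:ch}, $\Gamma$ is not mixing of order $s+1$.

Now let $d=s^2+n_1^2+\cdots+n_t^2$ with all $n_j\ge s$. Let a free group
of rank two act on each factor of
$\T^{s^2}\times\T^{n_1^2}\times\cdots\times\T^{n_t^2}$ as above. A
nontrivial relation (\ref{eq:rel}) for the product projects to a
nontrivial relation for some factor, and a relation for a factor is also
one for the product. Hence, the order of mixing of the product is $s$.

It remains to write $d$ in this form when $d\ge c\,s^2$. Choose
$\sigma\in\{s,s+1\}$ so that $e=d-s^2-\sigma^2$ is even, and put
$k=\lfloor\sqrt{e/8}\rfloor$. If $c$ is large enough, then $k\ge 17s$. By
the four squares theorem,
$$
e-8k^2=2(l_1^2+\cdots+l_4^2),\qquad 0\le l_j<\sqrt{8k+4}\le k/2.
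$$
Therefore, $e=\sum_{j=1}^4\left((k+l_j)^2+(k-l_j)^2\right)$, and
$k\pm l_j\ge s$.
\end{proof}

\begin{rmk}{\rm
Subgroups of $D^\times$ act semisimply on $D$. Hence, by Corollary
\ref{c:order}(c), the group $\Gamma$ constructed on $\T^{s^2}$ has
$\mu(\Gamma)=\ord(\Gamma)=s$. Thus the upper bound in that corollary is
attained for every value of $\mu\ge 2$.}
\end{rmk}

By Theorems \ref{th:bh} and \ref{th:exact}, for large $d$, the largest
order of mixing of a free nonabelian group of automorphisms of $\T^d$
lies between a constant multiple of $\sqrt d$ and $d$. We have not been
able to close this gap.

\begin{que}
Is there, for some $d\ge 3$, a free nonabelian group of automorphisms of
$\T^d$ which is mixing of order $d$?
\end{que}

Our methods also leave open \cite[Question~4.11]{bg}, which asks whether
free nonabelian mixing groups exist for $d=3,5,7$.

\section{Examples}\label{sec:ex}

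\begin{exa}[cf. Theorem \ref{th:main} and Corollary \ref{c:lattice}]
\label{ex:lattice}
For every prime $p$, there exists a mixing group $\Gamma$ of
automorphisms of $\T^{p^2}$ with $\mu(\Gamma)=p$ which is not mixing of
order $3$. In particular, the exponent $C$ cannot be chosen independently
of $n$.
\end{exa}

Let $\Gamma=\SL(1,\cO)$ act on $\cO$ by left multiplication. By Corollary
\ref{c:lattice} and its proof, $\Gamma$ is mixing and $\mu(\Gamma)=p$.

The elements of $\cO$ of a given reduced norm $N\ne 0$ lie in finitely
many cosets $\Gamma y$. Indeed, if $y$ and $y'$ have reduced norm $N$ and
$y'\in y+N\cO$, then $y'y^{-1}\in\Gamma$, because $Ny^{-1}\in\cO$.

Take $u\in\cO-\Q$. Since $\Gamma$ is Zariski dense, $u$ has infinitely
many distinct $\Gamma$-conjugates $u_m$. The reduced norms of $u_m$ and
$1-u_m$ are nonzero and independent of $m$. Hence, along a subsequence,
$u_m=g_my$ and $1-u_m=h_mz$ with $g_m,h_m\in\Gamma$ and fixed
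$y,z\in\cO$. Then
$$
g_my+h_mz-1=0,\qquad g_m^{-1}h_m=y(u_m^{-1}-1)z^{-1}.
$$
Each of the sequences $g_m$, $h_m$, $g_m^{-1}h_m$ has distinct terms. By
Lemma \ref{l:crit}, $\Gamma$ is not mixing of order $3$. This extends the
example given for $p=3$ in \cite[Corollary~4.10]{bg}. Note that, by the
proof of Theorem \ref{th:exact}, $\Gamma$ contains a free group which is
mixing of order $p$.

\begin{exa}[cf. Theorem \ref{th:main}]\label{ex:rationals}
There exists an abelian mixing group of automorphisms of a
one-dimensional $X$ which is not mixing of order $3$.
\end{exa}

This example is from \cite{mw}. Let $\hat X=\Q$, and let $\Gamma$ be the
multiplicative group of positive rationals. It is mixing, and
$\mu(\Gamma)=\infty$. The relation $(m+1)-m-1=0$ shows that it is not
mixing of order $3$. Here $\Gamma$ lies in no $\GL(1,\Z[1/q])$.

\begin{exa}[cf. Theorem \ref{th:main}]\label{ex:diagonal}
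For arbitrarily large $d$, there exists a subgroup of $\SL(d,\Z)$ which
acts irreducibly on $\C^d$, has Zariski closure of dimension $6$, and
contains a pairwise mixing sequence of triples which is not mixing.
\end{exa}

Take the image of $\SL(2,\Z)\times\SL(2,\Z)$ under
$\rho_k\otimes\rho_{k+1}$, $k\ge 2$. By the Clebsch--Gordan formula, the
restriction of this representation to the diagonal is
$$
\rho_2\oplus\rho_4\oplus\cdots\oplus\rho_{2k}.
$$
Let $\Lambda$ be a free subgroup of rank two in the diagonal which has no
nontrivial unipotent elements. As in the proof of Corollary
\ref{c:sl2}(b), $\Lambda$ is mixing. It preserves a plane, so by Lemma
\ref{l:ch}, it is not mixing of order $3$.

\end{document}
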